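\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[utf8]{inputenc}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\map}{\mathbf{m}}
\DeclareMathOperator{\esc}{esc}
\DeclareMathOperator{\diam}{diam}

\begin{document}

\title[Recurrence of bipartite planar maps: a short proof]
{A short proof of the recurrence of bipartite planar maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bj\"ornberg and Stef\'ansson proved that the local limit of random
bipartite planar maps with arbitrary face weights is almost surely
recurrent. We give a short proof of this theorem from Koebe's circle
packing theorem and an enumeration formula of Tutte. It has two parts.
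Firstly, a greedy grouping of the circles in a packing bounds escape
probabilities in any finite planar graph. This replaces, and reproves,
the recurrence theorem of Gurel-Gurevich and Nachmias. Secondly, repeated
deletion of the root edge shows that the root degree has an exponential
tail. Both parts take place in finite maps, and neither uses mobiles or
distinguishes between the phases of the model.
\end{abstract}

\maketitle

\section{Introduction and main results}

Planar maps are drawings of finite connected graphs on the sphere in which
no edges cross. In the model of Marckert and Miermont~\cite{MM}, a
bipartite map is sampled with probability proportional to a product of
weights, one for each face. Bj\"ornberg and Stef\'ansson~\cite{BjS} showed
that these maps have a local limit for every choice of weights, and that
the limit is almost surely recurrent. This paper gives a new proof of
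their recurrence theorem, \cite[Theorem~1.2]{BjS}.

The original proof constructs the limit from an infinite labelled mobile,
which is obtained from a limit theorem for simply generated trees by way
of a bijection. An exploration of the mobile shows that the degree of the
root has an exponential tail. Recurrence then follows from a theorem of
Gurel-Gurevich and Nachmias~\cite{GN}: a local limit of finite planar
graphs with stationary roots is recurrent if its root degree has such a
tail. Later treatments of critical weights use multi-type
trees~\cite{Ste} or the peeling process~\cite{Cur}, and conclude in the
same way.

Much of the difficulty thus lies in the theorem of~\cite{GN}. Its proof
combines circle packing with the ring lemma, the `magic lemma' of
Benjamini and Schramm~\cite{BS}, and a reduction to bounded degrees by the
star-tree transform; see~\cite{Nac} for an exposition. Lee~\cite{Lee1}
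found a second proof, valid for many non-planar graphs, which uses
conformal weights, random partitions and heat kernel estimates.

We assume none of these results. Apart from basic facts about electrical
networks, we quote only Koebe's theorem (Theorem~\ref{t:koebe}) and
Tutte's count of bipartite maps (Theorem~\ref{t:tutte}). Before stating
the results we fix some notation.

\subsection{Planar maps}

Graphs may have multiple edges, but no loops. Maps are considered up to
orientation preserving homeomorphism. The degree of a face is the number
of edge sides incident to it, so all faces of a bipartite map have even
degree. A map is \emph{rooted} if it has a distinguished oriented edge
$e=(e_-,e_+)$, and \emph{pointed} if it has a distinguished vertex.

Fix non-negative weights $(q_i)_{i\geq1}$. As in~\cite{BjS}, the only
assumption is that
\begin{equation}\label{e:r}
q_r>0\quad\text{for some } r\geq2 .
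\end{equation}
Let $\mu_n$ be the probability measure on rooted and pointed bipartite
maps with $n$ edges which gives a map $\map$ mass proportional to
\[
W(\map)=\prod_{f\text{ face of }\map}q_{\deg(f)/2}.
\]
We only consider those $n$ for which some map has positive weight.

Write $B_R(\map)$ for the submap spanned by the vertices within graph
distance $R$ of $e_-$. In the \emph{local metric}, the distance between
two maps is $(1+R)^{-1}$, where $R$ is the supremum of the radii at which
their balls agree. Weak limits are taken in the completion of this metric
space, whose elements are connected, locally finite and possibly infinite.

Simple random walk on a graph $G$ leaves its current position along a
uniformly chosen edge, and $G$ is \emph{recurrent} if the walk almost
surely revisits its starting point. (By Rayleigh's monotonicity principle,
a recurrent graph stays recurrent if multiple edges are replaced by single
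ones.) For $R\geq1$, let $\esc_R(G,x)$ be the probability that the walk
started at $x$ reaches graph distance $R$ from $x$ before it returns to
$x$.

\subsection{Main results}

\begin{theorem}[Bj\"ornberg and Stef\'ansson]\label{t:main}
Let $(q_i)_{i\geq1}$ be any weights satisfying~\eqref{e:r}, and let the
law of $M$ be the weak limit of $(\mu_n)$ or of a subsequence. Then $M$ is
almost surely recurrent.
\end{theorem}

The whole sequence $(\mu_n)$ converges by~\cite[Theorem~1.1]{BjS}. We
neither use nor reprove that result, since the argument applies to every
limit point. It also gives the rate
\begin{equation}\label{e:rate}
\EE\big[\esc_R(M,e_-)\big]=O(1/\log\log R),\qquad R\to\infty .
\end{equation}

Theorem~\ref{t:main} follows from two estimates on finite graphs. For the
first, we call a random vertex $o$ of a random finite graph $G$
\emph{stationary} if, given $G$, it is chosen with probability
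proportional to its degree.

\begin{theorem}\label{t:escape}
Let $G$ be a random finite connected planar graph with at least one edge,
and let $o$ be a stationary vertex. Suppose that $t_1,\dots,t_J\geq1$
satisfy $\PP(\deg(o)>t_j)\leq4^{-j}$ for $1\leq j\leq J$. Then for
$R\geq4^{J+1}$,
\[
\EE\big[\esc_R(G,o)\big]\leq 8640\,\Big(\sum_{j=1}^J\frac1{t_j}\Big)^{-1}.
\]
\end{theorem}

The plan of the proof, which is to use one vertex weight for each scale
and to average over the starting point, is that of Lee~\cite{Lee1}. Our
Lemma~\ref{l:metric} is a form of what he calls gauged quadratic conformal
growth, and a recurrence criterion of the above type appears
in~\cite{Lee1}. Weights of this kind were previously obtained from
multicommodity flows~\cite{KLPT,Lee1} or from a quantitative relative of
the magic lemma~\cite{Lee2}. Our main observation is that they can be read
off from a greedy grouping of the circles. A single explicit test function
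then deals with all scales, and with the unbounded degrees.

The greedy rule is a variant of the quorum clustering of
Carmi et al.~\cite{CDHKS}. Its use here was suggested by Har-Peled's proof
of the planar separator theorem~\cite{HP}, which starts from the smallest
disc containing a given number of centres. The area bound for spherical
caps is used as by Spielman and Teng~\cite{ST}. The scales are weighted
like resistors in series; see~\cite{Ben} for a recent instance in a
different geometry.

The second estimate concerns the degree of the root.

\begin{theorem}\label{t:degree}
There are constants $C,c>0$, depending only on the weights, such that
$\mu_n(\deg(e_-)>k)\leq C\exp(-ck)$ for all $n$ and all $k\geq0$.
\end{theorem}

The corresponding bound for the limit map is proved
in~\cite[Section~4]{BjS}. We remove the edges at $e_-$ one at a time by
Tutte's root edge decomposition. This is a finite version of the peeling
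argument of Angel and Schramm~\cite{AS}, see also~\cite{Cur}. The chance
that it stops is controlled by a ratio of two map counts. Such ratios play
a similar role in the work of Budzinski and Louf~\cite{BL} in high genus;
in the plane they are explicit.

\subsection{Outline}

Theorem~\ref{t:escape} is proved in Section~\ref{s:escape} and
Theorem~\ref{t:degree} in Section~\ref{s:degree}. These two sections are
independent of each other, and Section~\ref{s:rec} combines them. One
short computation is postponed to the Appendix.

\section{Circle packings and escape probabilities}\label{s:escape}

In this section planarity enters only through the following classical
result, see e.g.~\cite[Theorem~3.5]{Nac}.

\begin{theorem}[Koebe \cite{Koe}]\label{t:koebe}
For every finite planar graph $G=(V,E)$ there are closed discs
$(D_v)_{v\in V}$ in $\mathbb{C}$, with positive radii and disjoint
interiors, such that $D_u$ touches $D_v$ whenever $uv\in E$.
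\end{theorem}

Multiple edges clearly make no difference to this statement.

\subsection{A metric for each scale}

Recall the chordal metric
\[
\chi(z,w)=\frac{|z-w|}{\sqrt{1+|z|^2}\sqrt{1+|w|^2}}\leq1,
\qquad z,w\in\mathbb{C}.
\]
It is the Euclidean distance between the stereographic images of $z$ and
$w$ on a sphere of diameter $1$, and hence of area $\pi$. The image of a
disc of $\chi$-diameter $\delta$ is a spherical cap. The projection of
this cap along its axis is a flat disc of diameter $\delta$, so the cap
has area at least $\pi\delta^2/4$. Discs $D_v$ with disjoint interiors
therefore satisfy
\begin{equation}\label{e:area}
\sum_v(\diam_\chi D_v)^2\leq4 .
\end{equation}

\begin{lemma}\label{l:metric}
Let $G=(V,E)$ be a finite planar graph and let $s\geq2$ be an integer.
There are a pseudometric $d$ on $V$ and a function
$\omega\colon V\to[0,1]$ such that
\begin{enumerate}
\item $d(u,v)\leq\omega(u)+\omega(v)$ whenever $uv\in E$;
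\item $\sum_{v\in V}\omega(v)^2\leq4|V|/s$;
\item for each $x\in V$, fewer than $s$ vertices $y$ satisfy
$d(x,y)<1/12$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $|V|<s$ take $d=0$ and $\omega=0$. Otherwise take discs as in
Theorem~\ref{t:koebe}, and identify each vertex with the centre of its
disc. For $i=1,\dots,\lfloor|V|/s\rfloor$ in turn, let $X_i$ be a set of
smallest Euclidean diameter among the $s$-element subsets of
$V\setminus(X_1\cup\dots\cup X_{i-1})$. Let $r_i>0$ be this diameter and
pick $z_i\in X_i$. Define
\[
\chi_i(z,w)=\chi\Big(\frac{z-z_i}{r_i},\frac{w-z_i}{r_i}\Big),
\qquad d=\max_i\chi_i,\qquad
\omega(v)=\max_i\diam_{\chi_i}D_v .
\]
Property (1) holds because the discs of adjacent vertices have a common
point. For (2), apply~\eqref{e:area} to each of the
$\lfloor|V|/s\rfloor$ rescaled packings and bound the maximum by the sum.

For (3) it suffices to show that every set $Y$ of $s$ vertices has
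$d$-diameter at least $1/6$. Fewer than $s$ vertices lie in none of the
$X_i$, so there is a least $i$ such that $Y$ meets $X_i$. Then $Y$ was a
candidate when $X_i$ was chosen, so its Euclidean diameter is at least
$r_i$. Hence, given $y\in Y\cap X_i$, there is $y'\in Y$ with
$|y-y'|\geq r_i/2$. Choose coordinates in which $z_i=0$ and $r_i=1$, and
put $t=|y-y'|$. Then $|y|\leq1\leq2t$ and $|y'|\leq3t$, so that
\[
d(y,y')\geq\chi_i(y,y')\geq\frac{t}{\sqrt2\,\sqrt{4t^2+9t^2}}
=\frac1{\sqrt{26}}>\frac16 . \qedhere
\]
\end{proof}

\subsection{Proof of Theorem \ref{t:escape}}

We first work in a fixed finite connected planar graph $G=(V,E)$. For
$f\colon V\to\mathbb{R}$ let $\cE(f)=\sum_{uv\in E}(f(u)-f(v))^2$, where
edges are counted with multiplicity. By the Dirichlet principle
(see \cite[Chapter~2]{LP}), if $f(x)=1$ then the walk from $x$ hits the
set $\{f=0\}$ before returning to $x$ with probability at most
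$\cE(f)/\deg(x)$. A walk which reaches distance $R$ has visited more than
$R$ vertices. Thus
\begin{equation}\label{e:dirichlet}
\deg(x)\esc_R(G,x)\leq\cE(f)
\quad\text{if $f(x)=1$ and $|\{f\neq0\}|\leq R$.}
\end{equation}

Let $d_j$ and $\omega_j$ be given by Lemma~\ref{l:metric} with $s=4^j$.
Put $H=\sum_{j=1}^J1/t_j$ and
\[
\varphi_j(x,v)=\frac{\max\{1-12\,d_j(x,v),\,0\}}{t_j},\qquad
f_x(v)=\frac1H\sum_{j=1}^J\varphi_j(x,v).
\]
Then $f_x(x)=1$, and by property (3) the function $f_x$ is non-zero at
fewer than $\sum_{j\leq J}4^j<R$ vertices. So~\eqref{e:dirichlet} applies
to $f_x$.

We now bound $\sum_x\cE(f_x)$ one edge at a time. Fix $uv\in E$ and write
\[
a_j(x)=|\varphi_j(x,u)-\varphi_j(x,v)|,\qquad b_j=2^jd_j(u,v)/t_j .
\]
By the triangle inequality $a_j(x)\leq12\cdot2^{-j}b_j$. By property (3),
applied at $u$ and at $v$, there are at most $2\cdot4^j$ vertices $x$ with
$a_j(x)\neq0$. Therefore
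\[
\sum_xa_i(x)a_j(x)\leq2\cdot4^{\min\{i,j\}}\cdot144\cdot2^{-i-j}b_ib_j
=288\cdot2^{-|i-j|}b_ib_j .
\]
Sum over $i$ and $j$, using $b_ib_j\leq(b_i^2+b_j^2)/2$ and
$\sum_{k\in\mathbb{Z}}2^{-|k|}=3$, to get
\begin{equation}\label{e:edge}
\sum_x\big(f_x(u)-f_x(v)\big)^2
\leq\frac{864}{H^2}\sum_{j=1}^J\frac{4^j}{t_j^2}\,d_j(u,v)^2 .
\end{equation}
Next, properties (1) and (2) and the bound $\omega_j\leq1$ give
\begin{equation}\label{e:split}
\sum_{uv\in E}d_j(u,v)^2\leq2\sum_v\deg(v)\,\omega_j(v)^2
\leq\frac{8t_j|V|}{4^j}+2\sum_{v:\,\deg(v)>t_j}\deg(v).
\end{equation}

Finally let $G$ be random. Given $G$, the vertex $o$ equals $x$ with
probability $\deg(x)/(2|E|)$. Since $|V|\leq2|E|$, it follows
from~\eqref{e:dirichlet}--\eqref{e:split} that
\[
\EE\big[\esc_R(G,o)\big]
\leq\EE\Big[\frac1{2|E|}\sum_x\cE(f_x)\Big]
\leq\frac{864}{H^2}\sum_{j=1}^J
\frac{8t_j+2\cdot4^j\,\PP(\deg(o)>t_j)}{t_j^2}.
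\]
The numerator of the $j$th term is at most $8t_j+2\leq10t_j$, so the right
hand side is at most $8640/H$. \qed

\section{Bound on the degree of the root}\label{s:degree}

In this section maps are rooted and bipartite, and they are not pointed
until the last paragraph. The \emph{root corner} is the corner at $e_-$
immediately to the right of $e$; it determines $e$. The face containing it
is the \emph{root face}, and the other faces are called \emph{inner}. We
write $\Delta=\deg(e_-)$, and $N$ for the number of vertices.

\subsection{Maps with a given root face}

We will use the following formula; see~\cite{Sch} for a bijective proof,
phrased in terms of the dual maps.

\begin{theorem}[Tutte \cite{Tut}]\label{t:tutte}
Let $(f_i)_{i\geq1}$ be non-negative integers such that $n=\sum_iif_i$ is
finite and positive, and put $N=n+2-\sum_if_i$. The number of rooted
bipartite planar maps having $f_i$ faces of degree $2i$ for each $i$ is
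\[
\frac{2\,n!}{N!}\prod_{i\geq1}\frac1{f_i!}\binom{2i-1}{i}^{f_i}.
\]
\end{theorem}

For $1\leq p\leq n$, let $\cM_{n,p}$ be the set of maps with $n$ edges
whose root face has degree $2p$. Let $g_i$ be the number of inner faces of
degree $2i$, and write $g=(g_i)_{i\geq1}$. Counting edge sides and using
Euler's formula, we have
\begin{equation}\label{e:euler}
n=p+\sum_iig_i,\qquad N=n+1-\sum_ig_i=1+p+\sum_i(i-1)g_i .
\end{equation}
Among the maps in Theorem~\ref{t:tutte}, a proportion $pf_p/n$ have a root
face of degree $2p$, as this is the proportion of corners lying in such
faces. Taking $f_p=g_p+1$ and $f_i=g_i$ for $i\neq p$, we find that the
number of maps with given $p$ and $g$ is
\begin{equation}\label{e:T}
T(p,g)=p\binom{2p}{p}\frac{(n-1)!}{N!}
\prod_{i\geq1}\frac1{g_i!}\binom{2i-1}{i}^{g_i}.
\end{equation}

Let $\PP_{n,p}$ be the probability measure on $\cM_{n,p}$ proportional to
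the inner weight $W^\circ(\map)=\prod_iq_i^{g_i}$, where $0^0=1$, and let
$\EE_{n,p}$ be its expectation. Statements about $\PP_{n,p}$ refer to all
pairs $(n,p)$ for which $W^\circ$ does not vanish identically on
$\cM_{n,p}$.

\begin{lemma}\label{l:vertices}
There is a constant $\alpha\in(0,1)$ such that $\EE_{n,p}[N]\geq\alpha n$
for all $n$ and $p$.
\end{lemma}

When $q_1=0$ this is immediate, since~\eqref{e:euler} then gives
$N\geq n/2$. In general one must check that faces of degree two do not
take over the map. This is done in the Appendix, and it is the only place
where~\eqref{e:r} is needed.

\subsection{Deleting the root edge}

If $\map$ has $\Delta\geq2$, let $\map'$ be the map obtained by deleting
$e$ and keeping the component of $e_-$. We root $\map'$ at the corner of
$e_-$ vacated by $e$. As there are no loops,
$\Delta(\map')=\Delta(\map)-1$.

\begin{lemma}\label{l:delete}
If $\map$ has law $\PP_{n,p}$ conditioned on $\Delta\geq2$, then the law
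of $\map'$ is a mixture of the measures $\PP_{n',p'}$.
\end{lemma}

\begin{proof}
We divide the maps in $\cM_{n,p}$ with $\Delta\geq2$ into classes of two
kinds.

(a) For each $i\geq1$, take the maps in which $e$ has an inner face of
degree $2i$ on its left. Deleting $e$ merges this face with the root face,
and $\map\mapsto\map'$ is a bijection from the class onto
$\cM_{n-1,p+i-1}$. Its inverse draws an edge from the root corner across
the root face, cutting off a face of degree $2i$ on the left. Here
$W^\circ(\map)=q_iW^\circ(\map')$.

(b) In the remaining maps $e$ is a bridge. Take those in which the
discarded component, rooted at the corner vacated by $e$, is a given map
$\mathbf{b}\in\cM_{k,l}$, or a single vertex (in which case $k=l=0$ and
$W^\circ(\mathbf{b})=1$). Then $\map\mapsto\map'$ is a bijection from the
class onto $\cM_{n-k-1,p-l-1}$. Its inverse joins the root corners of
$\map'$ and $\mathbf{b}$ by an edge. Here
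$W^\circ(\map)=W^\circ(\mathbf{b})W^\circ(\map')$.

On each class the weight changes by a constant factor. So given the class,
$\map'$ has law $\PP_{n',p'}$ for the stated $n'$ and $p'$.
\end{proof}

The next lemma says that the deletions have a good chance of stopping
soon.

\begin{lemma}\label{l:stop}
If $n\geq4/\alpha$ then $\PP_{n,p}(\Delta\leq2)\geq\alpha^2/12$.
\end{lemma}

\begin{proof}
First let $p\geq2$, with $n$ arbitrary. The maps in $\cM_{n,p}$ with
$\Delta=1$ correspond bijectively to the maps in $\cM_{n-1,p-1}$: remove
$e$ and $e_-$, and root at the vacated corner of $e_+$. This does not
change $g$. Given $g$ the measure $\PP_{n,p}$ is uniform, so
by~\eqref{e:T},
\[
\PP_{n,p}(\Delta=1\mid g)=\frac{T(p-1,g)}{T(p,g)}
=\frac{p-1}{2(2p-1)}\cdot\frac{N}{n-1}\geq\frac{N}{6n}.
\]
Lemma~\ref{l:vertices} now gives
\begin{equation}\label{e:leaf}
\PP_{n,p}(\Delta=1)\geq\alpha/6\qquad\text{whenever } p\geq2 .
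\end{equation}

Now let $p=1$ and $n\geq4/\alpha$. Since the root face has degree two and
$n>1$, the edge $e$ is not a bridge. So we are in case (a) above for some
$i$, and given $i$ the map $\map'$ has law $\PP_{n-1,i}$. When $i=1$ the
deletion lowers $g_1$ and $n$ by one, and leaves $p$, $N$ and the rest of
$g$ unchanged. Hence~\eqref{e:T} and~\eqref{e:euler} give
\[
\PP_{n,1}(i=1\mid g)=\frac{g_1}{n-1}\leq1-\frac{N-2}{n-1}.
\]
Thus $i\geq2$ with probability at least
$(\alpha n-2)/(n-1)\geq\alpha/2$. Applying~\eqref{e:leaf} to $\map'$, we
get $\PP_{n,1}(\Delta=2)\geq\alpha^2/12$.
\end{proof}

\subsection{Proof of Theorem \ref{t:degree}}

Let $\theta_k=\sup_{n,p}\PP_{n,p}(\Delta>k)$. By two applications of
Lemma~\ref{l:delete}, conditionally on $\Delta>2$ the law of $(\map')'$ is
a mixture of the measures $\PP_{n',p'}$. Therefore
\[
\PP_{n,p}(\Delta>k+2)\leq\PP_{n,p}(\Delta>2)\,\theta_k .
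\]
Let $k\geq4/\alpha$. If $n<4/\alpha$ the left hand side vanishes, because
$\Delta\leq n$, and otherwise Lemma~\ref{l:stop} applies. So
$\theta_{k+2}\leq(1-\alpha^2/12)\theta_k$, and $\theta_k$ decays
exponentially.

It remains to account for the distinguished vertex. A rooted map has no
non-trivial automorphisms, so it can be pointed in exactly $N$ ways.
Sample a map from $\mu_n$, forget the point, and condition on the root
face having degree $2p$. The resulting law has density
\[
\frac{N}{\EE_{n,p}[N]}\leq\frac{n+1}{\alpha n}\leq\frac2\alpha
\]
with respect to $\PP_{n,p}$. Hence $\mu_n(\Delta>k)\leq2\theta_k/\alpha$.
\qed

\section{Recurrence}\label{s:rec}

\begin{proof}[Proof of Theorem~\ref{t:main}]
The weight $W$ does not depend on the root. So under $\mu_n$, given the
unrooted map, $e$ is a uniformly chosen oriented edge and $e_-$ is
stationary. By Theorem~\ref{t:degree} there is an integer $A\geq1$ such
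that $\mu_n(\deg(e_-)>Aj)\leq4^{-j}$ for all $n$ and all $j\geq1$.
Theorem~\ref{t:escape} with $t_j=Aj$ gives
\[
\int\esc_R(\map,e_-)\,d\mu_n(\map)\leq\frac{8640\,A}{\log(J+1)}
\qquad\text{for $J\geq1$ and $R\geq4^{J+1}$.}
\]
The integrand is bounded and depends only on $B_R(\map)$, so it is
continuous in the local metric. The same bound therefore holds for
$\EE[\esc_R(M,e_-)]$, which proves~\eqref{e:rate}.

Since the balls of $M$ are finite, a walk which never returns to $e_-$
almost surely leaves each of them. Given $M$, the probability of never
returning is thus at most $\esc_R(M,e_-)$ for every $R$.
By~\eqref{e:rate} this probability has expectation zero, so it vanishes
almost surely.
\end{proof}

The same argument recovers the theorem of~\cite{GN}. Indeed, suppose that
finite planar graphs $(G_n,o_n)$ with stationary roots converge locally in
distribution to $(G,o)$, and that $\deg(o)$ has an exponential tail.
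Choose $A\geq1$ with $\PP(\deg(o)>Aj)<4^{-j}$ for all $j\geq1$. For each
fixed $J$, the first $J$ of these inequalities hold for $o_n$ when $n$ is
large, and this is all that was used above.

\section{Appendix}

\begin{proof}[Proof of Lemma~\ref{l:vertices}]
Fix $r$ as in~\eqref{e:r}, put $w_i=\binom{2i-1}{i}q_i$, and write
$(x)_k=x(x-1)\cdots(x-k+1)$. By~\eqref{e:T}, the law of $g$ under
$\PP_{n,p}$ is proportional to
\[
\pi(g)=\frac1{N!}\prod_i\frac{w_i^{g_i}}{g_i!}
\]
on the sequences with $\sum_iig_i=n-p$, where $N$ is given
by~\eqref{e:euler}. Let $\tilde g$ be obtained from $g$ by lowering $g_1$
by $r$ and raising $g_r$ by one. This is a bijection from the sequences
with $g_1\geq r$ to those with $\tilde g_r\geq1$. It replaces $N$ by
$\tilde N=N+r-1$, and
\[
w_r\,(g_1)_r\,\pi(g)=w_1^r\,\tilde g_r\,(\tilde N)_{r-1}\,\pi(\tilde g).
\]
Summing over $g$ and using $g_r\leq N\leq2n$, we obtain
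\begin{equation}\label{e:moment}
w_r\,\EE_{n,p}[(g_1)_r]=w_1^r\,\EE_{n,p}[g_r(N)_{r-1}]
\leq w_1^r(2n)^{r-1}\,\EE_{n,p}[N].
\end{equation}

Suppose that $n\geq4r$ and $\EE_{n,p}[N]\leq n/8$. By Markov's inequality,
$N\leq n/4$ with probability at least $1/2$. By~\eqref{e:euler} we have
$n-g_1=p+\sum_{i\geq2}ig_i\leq2N$, so on this event $g_1\geq n/2$ and
$(g_1)_r\geq(n/4)^r$. Since $w_r>0$, it follows from~\eqref{e:moment} that
$w_1>0$ and
\[
\EE_{n,p}[N]\geq\frac{w_r}{(8w_1)^r}\,n .
\]
If instead $n<4r$, then $N\geq2>n/(2r)$. The lemma therefore holds with
$\alpha=\min\{1/8,\,1/(2r),\,w_r/(8w_1)^r\}$, where the last term is
omitted if $w_1=0$.
\end{proof}

\end{document}
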